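\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\overline\Phi}
\newcommand{\eps}{\varepsilon}

\title[Local Search for the Binary Perceptron]{Local Search Solves the Binary Perceptron\\ from Every Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost all solutions of the binary perceptron are isolated at every positive constraint density, and single-spin-flip dynamics on the number of errors has long been predicted to fail. Whether local search on some other explicit energy provably succeeds has remained open. We show that it does. We construct a convex energy such that, with high probability, every local minimum on the hypercube is a solution. Steepest descent, randomized greedy search and low-temperature Metropolis then find a solution in $O(n)$ steps from every initial state. For the symmetric model with small margin $\kappa$, this holds up to a density of order $\kappa^2\log(1/\kappa)$, which is within a constant factor of the overlap-gap barrier for stable algorithms. For the asymmetric model it holds up to density $0.05$ at zero margin, and up to a $1-o(1)$ fraction of the capacity as the margin grows. We also prove a converse for Lipschitz energies that decrease at a prescribed rate.
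\end{abstract}

\maketitle

\section{Introduction}

The simplest way to attack a constraint satisfaction problem is to write down an energy and change one variable at a time while the energy goes down. For random problems, we know much less about this method than about algorithms designed for the purpose. In several models natural Markov chains are provably weaker than other polynomial-time algorithms, a phenomenon called a local--computational gap \cite{CSZ}. When this happens, the cause may be locality itself or it may be a poor choice of energy.

The binary perceptron is an extreme test case. Its typical solutions have no other solution nearby, however few constraints there are, and yet efficient algorithms exist at low density. In this paper we show that a good choice of energy makes local search work in this model.

\subsection{The binary perceptron: definition and literature}

\textbf{Model.} Fix a density $\alpha>0$ and a margin $\kappa$. Let $A\in\R^{m\times n}$, with $m=\lfloor\alpha n\rfloor$, have independent $\mathcal N(0,1)$ entries. A vector $x\in\{-1,1\}^n$ is a \emph{solution} of the symmetric binary perceptron (SBP, $\kappa>0$) \cite{APZ} if
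\[
\|Ax\|_\infty\le\kappa\sqrt n .
\]
It is a solution of the asymmetric binary perceptron (ABP) if $(Ax)_a\ge\kappa\sqrt n$ for every $a$. For the ABP we take $\kappa\ge0$. Both $\alpha$ and $\kappa$ stay fixed as $n\to\infty$.

\textbf{Algorithms and barriers.} Kim and Roche \cite{KR} solved the ABP at $\kappa=0$ and $\alpha\le0.005$ by a multiscale majority rule, which Abbe, Li and Sly \cite{ALS22} extended to both models. Li, Schramm and Zhou \cite{LSZ} reached $\alpha\le0.1$ with a linear program followed by rounding; see \cite{JL,ZL} for later work. As $\kappa\to\infty$, their algorithm reaches $(1-o(1))\,2/(\pi\kappa^2)$, which matches the upper bound of \cite{Sto} on the existence of solutions.

For the SBP with $\kappa\to0$, solutions exist up to a density of order $1/\log(1/\kappa)$ \cite{PX,ALS21}. Online algorithms reach order $\kappa^2$ and no further \cite{BS,GKPX23}. An overlap gap property rules out stable algorithms above order $\kappa^2\log(1/\kappa)$ \cite{GKPX22}.

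\textbf{The apparent failure of local methods.} Using dynamical mean-field theory, Horner \cite{Hor} predicted that annealing the number of violated constraints leaves a positive fraction of errors at every $\alpha>0$. Huang and Kabashima \cite{HK} attributed the difficulty to the isolation of typical solutions, which is now a theorem \cite{PX,ALS21,GL}. Simulations show exponential running times for ordinary simulated annealing and much better behavior for modified energies \cite{B15,B16}. To our knowledge, no single-flip descent on a fixed energy had been proved to find a solution at any positive density, even from a random start. This is a basic case of the question of which kinds of algorithms can solve the model \cite{ZL}.

\subsection{Main contribution}

We study energies of the form
\begin{equation}\label{eq:H}
H_\gamma(x)=F(Ax)+\gamma\cdot\#\{i:x_i=-1\},
\end{equation}
where $F$ is an explicit convex $1$-Lipschitz function and $\gamma\ge0$. Neither $F$ nor $\gamma$ depends on $A$, and the only moves are single flips.

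\textbf{Small margin, every initialization.} For the SBP with $\kappa$ small and $\alpha\le c\,\kappa^2\log(1/\kappa)$, where $c<1/(2\pi^2)$, every non-solution has linearly many improving flips (Theorem \ref{thm:main}). The starting point may therefore be chosen by an adversary who knows $A$. Up to a constant factor, local search does as well as any stable algorithm can.

\textbf{Small margin, oblivious initialization.} If the starting point is independent of $A$, we may take $\gamma=0$ and any $c<4/\pi^2$. Randomized greedy search then succeeds in at most $n/2$ steps (Theorem \ref{thm:obl}).

\textbf{Every margin, both models.} With $\gamma=0$ there are no spurious local minima below an explicit positive density (Theorem \ref{thm:all}). For the ABP this density is asymptotic to the capacity as $\kappa\to\infty$.

\textbf{A converse.} Suppose that $F$ is any $1$-Lipschitz function, the penalty is arbitrary, and every non-solution has a flip that gains at least $g$. This forces an upper bound on $\alpha$ (Theorem \ref{thm:conv}). The bound matches Theorem \ref{thm:main} up to a constant when $g$ is of order $\sqrt{\log(1/\kappa)}$, and up to a logarithm when $g$ is constant.

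The proofs rest on one estimate. At a non-solution $x$, the gradient $t$ of $F$ is a unit vector, and flipping $x_i$ changes $F$ by at most about
\[
-2x_i\langle A_i,t\rangle+2\theta ,
\]
where $A_i$ is the $i$-th column. The function $F$ is designed so that the curvature cost $\theta$ is the same constant at every non-solution. For the SBP, $\theta=\pi\sqrt\alpha/\kappa$. In every direction $t$, many columns have $\langle A_i,t\rangle$ of order $\sqrt{\log(1/\alpha)}$, and this is the source of the logarithmic factor in the density.

The difficulty is that a worst-case $x$ may already have the wrong sign on all of these columns. The penalty in \eqref{eq:H} deals with such states. We show that they have many other coordinates equal to $-1$ that can be flipped back at a profit.

\subsection{Further comparison with previous work}

Our contribution concerns the method and the landscape; we do not claim new densities for unrestricted algorithms. At $\kappa=0$ our density is below that of \cite{LSZ}. Huang, Sellke and Sun \cite{HSS} characterize what Lipschitz algorithms achieve in perceptron models through stochastic control. K{\i}z{\i}lda\u{g} and Li \cite{KL} give a stable algorithm at the scale $\kappa^2\log(1/\kappa)$ for a matrix version of the SBP.

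Barrier potentials are standard in online discrepancy \cite{BS}. The balance between drift and diffusion in our estimate also governs the mean-field limit of online vector balancing \cite{FJLN}. Online algorithms, however, build a partial assignment and never revisit a sign. The potential $-\log\cos$ comes from the principal Dirichlet eigenfunction of an interval. Monte Carlo on reshaped perceptron energies has been studied by statistical physics methods and simulation \cite{B15,B16,Bar,SDBL}, including with a logarithmic potential \cite{SDBL}.

Our function $F$ is a classical Pasch--Hausdorff envelope, and we control it through self-concordance \cite{NN}. Using a Hamming-weight penalty to ensure that states have many improving neighbors is a technique applied to sparse tensor PCA by Lovig, Sheehan, Tsirkas and Zadik \cite{LSTZ}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\one$ for the all-ones vector, and $\Q(u)=\mathbb P(\mathcal N(0,1)\ge u)$. The vector $x^{(i)}$ is $x$ with its $i$-th coordinate flipped. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. Logarithms are natural.

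\section{Main Results}

\subsection{The energy and the algorithms}\label{sec:energy}

Let $\rho=n^{1/4}$. We define an open interval $I$, a barrier $\psi:I\to\R$ and a constant $\theta$ as follows.

For the SBP, put $K=\kappa\sqrt n-\rho$, $\omega=\pi/(2K)$ and $\mu=\omega\sqrt m$. Then set
\[
I=(-K,K),\qquad \psi(y)=-\frac1\mu\log\cos(\omega y),\qquad\theta=\frac{\pi\sqrt\alpha}{\kappa}.
\]
For the ABP, put $K=\kappa\sqrt n+\rho$, $\omega=0$ and $\mu=\sqrt{\alpha/2}$. Then set
\[
I=(K,\infty),\qquad \psi(y)=-\frac1\mu\log(y-K),\qquad\theta=\sqrt{\alpha/2}.
\]
In both cases
\begin{equation}\label{eq:ode}
\psi''=\omega^2/\mu+\mu(\psi')^2,\qquad\text{and}\qquad \theta_n:=m\omega^2/\mu+\mu\longrightarrow\theta .
\end{equation}
The function in \eqref{eq:H} is
\begin{equation}\label{eq:F}
F(s)=\min_{y\in I^m}\Big\{\|s-y\|+\sum_{a=1}^m\psi(y_a)\Big\},\qquad s\in\R^m .
\end{equation}
The objective is strictly convex in $y$ and tends to $+\infty$ at the boundary of $I^m$ and at infinity. Hence the minimum is attained at a unique point. The function $F$ is convex and $1$-Lipschitz.

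\begin{algorithm}[h]
\caption{Local search on $H_\gamma$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE a starting point $x\in\{-1,1\}^n$ and $\beta\in(0,\infty]$
\WHILE{$x$ is not a solution}
\STATE Draw $i\in[n]$ uniformly, and an exponential threshold $\xi$ of mean $1/\beta$ ($\xi=0$ if $\beta=\infty$)
\STATE If $H_\gamma(x^{(i)})-H_\gamma(x)<\xi$, set $x\gets x^{(i)}$
\ENDWHILE
\RETURN $x$
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg} is randomized greedy search when $\beta=\infty$ and the Metropolis chain otherwise. A \emph{step} is one pass through the loop, whether or not the flip is accepted.

\begin{definition}
An energy is \emph{$(\delta,g)$-benign}, for $\delta,g>0$, if every non-solution has at least $\delta n$ flips that each lower the energy by at least $g$.
\end{definition}

\begin{prop}\label{prop:time}
Suppose that $\|A\|\le2\sqrt n$ and $H_\gamma$ is $(\delta,g)$-benign. Then every local minimum of $H_\gamma$ is a solution. Moreover, from every starting point:
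\begin{enumerate}
\item steepest descent reaches a solution within $(4+\gamma)n/g$ flips;
\item Algorithm \ref{alg} with any $\beta\in[2/(\delta g),\infty]$ stops after at most $2(4+\gamma)n/(\delta g)$ steps in expectation.
\end{enumerate}
\end{prop}

The bound $\|A\|\le2\sqrt n$ holds w.h.p.\ whenever $\alpha<1$, which covers all our positive results.

\begin{remark}
Evaluating $F$ is a convex program in $m$ variables, so it can be done to any accuracy in polynomial time. Exact values are not needed for the greedy statements. It is enough to compute energy differences to within $g/4$ and to accept a flip when the computed decrease is at least $g/2$.
\end{remark}

\subsection{Symmetric model, small margin, every initialization}

\begin{thm}\label{thm:main}
Consider the SBP. Let $g\ge1$ and $\gamma=2\theta+2g$, and suppose that
\begin{equation}\label{eq:cond}
\Q(\gamma)\ge4\sqrt\alpha .
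\end{equation}
Then $H_\gamma$ is $(\alpha/5,g)$-benign w.h.p.

In particular, for every $c<1/(2\pi^2)$ and all sufficiently small $\kappa$, the conclusion holds with $g=1$ whenever $\alpha\le c\,\kappa^2\log(1/\kappa)$. For $c=1/50$ it holds with $g=\frac14\sqrt{\log(1/\kappa)}$.
\end{thm}

\subsection{Symmetric model, small margin, oblivious initialization}

\begin{thm}\label{thm:obl}
For every $c<4/\pi^2$ there is $\kappa_0>0$ with the following property. Consider the SBP with $\kappa<\kappa_0$ and $\alpha\le c\,\kappa^2\log(1/\kappa)$. Run Algorithm \ref{alg} with $\gamma=0$ and $\beta=\infty$ from a starting point independent of $A$. Then w.h.p.\ it finds a solution within $n/2$ steps.
\end{thm}

Each coordinate is typically proposed at most once, but this does not contradict the online lower bound of \cite{GKPX23}. The initial value of $Ax$ already depends on all the columns.

\subsection{Both models, every margin}

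\begin{thm}\label{thm:all}
Suppose that
\[
\alpha<\frac2\pi\Big(1+\frac{2\pi}{\kappa}\Big)^{-2}\ \text{ for the SBP},\qquad\text{or}\qquad
\alpha<\frac2\pi\Big(\kappa+\frac5{\sqrt2}\Big)^{-2}\ \text{ for the ABP}.
\]
Then there are $\delta,g>0$, depending only on $\alpha$ and $\kappa$, such that $H_0$ is $(\delta,g)$-benign w.h.p.
\end{thm}

For the ABP, the bound equals $4/(25\pi)>0.05$ at $\kappa=0$. As $\kappa\to\infty$ it is $(1-o(1))\,2/(\pi\kappa^2)$. By \cite{Sto}, a benign landscape therefore exists for all but a vanishing fraction of the satisfiable range of densities.

\subsection{A converse}

\begin{thm}\label{thm:conv}
Consider the SBP with $\kappa<1/8$ and $\kappa^2\le\alpha\le1$, and fix
\[
g>1000\,\frac{\kappa\log(e/\alpha)}{\sqrt\alpha}.
\]
The following holds for all large $n$. Let $\widetilde F:\R^m\to\R$ be $1$-Lipschitz and let $R:\{-1,1\}^n\to\R$ be arbitrary, both deterministic. With probability greater than $1/2$, some non-solution has no flip that lowers $\widetilde F(Ax)+R(x)$ by $g$ or more.
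\end{thm}

For $g=\frac14\sqrt{\log(1/\kappa)}$, Theorems \ref{thm:main} and \ref{thm:conv} show that the largest density admitting such an energy is of order exactly $\kappa^2\log(1/\kappa)$. For $g=1$ they place it between the orders $\kappa^2\log(1/\kappa)$ and $\kappa^2\log^2(1/\kappa)$. We prove no lower bound against energies whose improvements may be arbitrarily small.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Key lemmas}

The first lemma is the one-flip estimate, and it is used in all three positive results. Write
\[
\Delta_i(x)=F(Ax^{(i)})-F(Ax),\qquad F_*=4m+\kappa\sqrt\alpha\,n .
\]

\begin{lem}\label{lem:flip}
Consider either model with $\alpha<1$. There is a deterministic sequence $\eps_n\to0$ such that the following holds w.h.p. We have $\|A\|\le2\sqrt n$ and $\|A\one\|\le2\sqrt\alpha\,n$. Moreover, for every non-solution $x$ there is a unit vector $t\in\R^m$ such that, with $h=A^\top t$:
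\begin{enumerate}
\item[(a)] All but at most $\eps_nn$ coordinates $i$ satisfy
\[
\Delta_i(x)\le-2x_ih_i+2\theta+\eps_n .
\]
We call these coordinates \emph{regular}.
\item[(b)] For the SBP, $\langle t,Ax\rangle\ge0$. For the ABP, all entries of $t$ are negative and
\[
\langle t,Ax\rangle\ge-(\sqrt2+\kappa+\eps_n)\sqrt\alpha\,n .
\]
\item[(c)] For the SBP, if $F(Ax)\ge F_*$ then $\Delta_i(x)\le-2x_ih_i+1$ for every $i$.
\end{enumerate}
\end{lem}

The second lemma supplies columns that are unusually well aligned with any given direction.

\begin{lem}\label{lem:tails}
Let $\alpha<1$, and let $\tau$ satisfy $\Q(\tau)\ge40\alpha\log(6/\alpha)$. There is $c_0=c_0(\alpha)>0$ such that the following holds for all large $n$ and every fixed $U\subseteq[n]$ with $|U|\ge n/2$. With probability at least $1-e^{-c_0n}$, every unit vector $t$ satisfies
\[
\#\{i\in U:\langle A_i,t\rangle\ge\tau\}\ge\tfrac12\Q(\tau)\,|U| .
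\]
\end{lem}

\subsection{Proof of the theorem}

Since $\gamma\ge2$, condition \eqref{eq:cond} gives $\sqrt\alpha\le\Q(2)/4<0.006$. In this range $10\sqrt\alpha\log(6/\alpha)<1$. Hence $\Q(\gamma)\ge40\alpha\log(6/\alpha)$, and Lemma \ref{lem:tails} applies with $\tau=\gamma$ and $U=[n]$. We work on the events of both lemmas, with $n$ large enough that $\eps_n\le\alpha/20$.

Let $x$ be a non-solution, and take $t$ and $h$ from Lemma \ref{lem:flip}. Define
\[
S=\{i:x_i=-1\},\qquad E=\{i:h_i\ge\gamma\},\qquad G^+=E\setminus S,\qquad G^-=\{i\in S:h_i<0\}.
\]

\textbf{Step 1. Regular coordinates in $G^+\cup G^-$ are improving.} Flipping a regular $i\in G^+$ adds $\gamma$ to the penalty. It therefore changes $H_\gamma$ by at most
\[
-2\gamma+2\theta+\eps_n+\gamma=-2g+\eps_n\le-g .
\]
Flipping a regular $i\in G^-$ removes $\gamma$ from the penalty. It changes $H_\gamma$ by at most
\[
2h_i+2\theta+\eps_n-\gamma\le-2g+\eps_n\le-g .
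\]

\textbf{Step 2. One of the two sets is large.} By Lemma \ref{lem:tails} and \eqref{eq:cond}, $|E|\ge2\sqrt\alpha\,n$. If $|G^+|\ge\sqrt\alpha\,n$ we are done with this step, so suppose that $|E\cap S|\ge\sqrt\alpha\,n$. Lemma \ref{lem:flip}(b) gives
\[
0\le\langle t,Ax\rangle=\langle t,A\one\rangle-2\sum_{i\in S}h_i\le2\sqrt\alpha\,n-2\sum_{i\in S}h_i .
\]
Using $\gamma\ge2$, the Cauchy--Schwarz inequality and $\|h\|\le2\sqrt n$, we obtain
\[
\sqrt\alpha\,n\ge\sum_{i\in S}h_i\ge\gamma|E\cap S|-\sum_{i\in G^-}|h_i|\ge2\sqrt\alpha\,n-2\sqrt{n|G^-|}.
\]
Thus $|G^-|\ge\alpha n/4$.

In either case $G^+\cup G^-$ contains at least $\alpha n/4-\eps_nn\ge\alpha n/5$ regular coordinates. This proves that $H_\gamma$ is $(\alpha/5,g)$-benign.

\textbf{Step 3. Small margins.} For given $\kappa$ and $g$, condition \eqref{eq:cond} remains true when $\alpha$ is decreased. So we may take $\alpha=c\,\kappa^2\log(1/\kappa)$. As $\kappa\to0$ we have $4\sqrt\alpha=\kappa^{1+o(1)}$ and $\theta=\pi\sqrt{c\log(1/\kappa)}$.

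For $g=1$ this gives $\Q(\gamma)=\kappa^{2\pi^2c+o(1)}$, so \eqref{eq:cond} holds when $2\pi^2c<1$. For $g=\frac14\sqrt{\log(1/\kappa)}$ the exponent is $2(\pi\sqrt c+\frac14)^2$, which is below $0.97$ at $c=1/50$. \qed

\subsection{Proofs of key lemmas}

\begin{proof}[Proof of Lemma \ref{lem:flip}]
Let $B$ be the matrix with entries $A_{ai}^2-1$. Standard Gaussian tail bounds, together with Lemma \ref{lem:latala} and Markov's inequality, show that w.h.p.
\begin{equation}\label{eq:good}
\begin{gathered}
\|A\|\le2\sqrt n,\qquad\|A\one\|\le2\sqrt\alpha\,n,\qquad\max_i\|A_i\|^2\le2m,\\
\max_{a,i}|A_{ai}|\le\tfrac12\log n,\qquad\|B\|\le\sqrt n\log n .
\end{gathered}
\end{equation}
The rest of the proof is deterministic.

Let $x$ be a non-solution, let $s=Ax$, and let $y$ attain the minimum in \eqref{eq:F}. Put $r=\|s-y\|$. Some coordinate of $s$ is at distance greater than $\rho$ from $I$, so $r>\rho$. The objective is therefore differentiable at $y$, and stationarity gives
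\begin{equation}\label{eq:stat}
t:=\frac{s-y}{r}=\big(\psi'(y_a)\big)_{a\le m},\qquad\|t\|=1 .
\end{equation}
By \eqref{eq:ode} it follows that
\begin{equation}\label{eq:trace}
\sum_a\psi''(y_a)=\theta_n .
\end{equation}
We will also use the elementary inequality
\begin{equation}\label{eq:norm}
\|rt+w\|\le r+\langle t,w\rangle+\frac{\|w\|^2}{2r}\qquad(w\in\R^m),
\end{equation}
which follows from $\sqrt{r^2+z}\le r+z/(2r)$.

\emph{Part (a).} Call an index $a$ \emph{light} if $\psi''(y_a)\le1/\rho$ and \emph{heavy} otherwise. Put
\[
D_a=\min\{\psi''(y_a),1/\rho\}.
\]
Let $\|v\|_\infty\le\log n$, and split $v=v'+v''$ into its light and heavy parts. We bound $F(s+v)$ by using the point $y+v'$ in \eqref{eq:F}.

Differentiating \eqref{eq:ode} gives $\psi'''=2\mu\psi'\psi''$. Also $|\psi'|\le(\psi''/\mu)^{1/2}$. Hence $(\psi'')^{-1/2}$ is $\sqrt\mu$-Lipschitz on $I$. This function tends to zero at the finite endpoints of $I$, and it is at least $n^{1/8}$ at $y_a$ when $a$ is light.

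Set $\zeta_n=\sqrt\mu\,n^{-1/8}\log n$, which tends to zero because $\mu$ is bounded. For light $a$, the segment from $y_a$ to $y_a+v_a$ then lies in $I$, and $\psi''\le(1-\zeta_n)^{-2}D_a$ on it. Taylor's theorem gives
\[
\psi(y_a+v_a)\le\psi(y_a)+t_av_a+\frac{D_av_a^2}{2(1-\zeta_n)^2}.
\]
For the norm term we apply \eqref{eq:norm} to $s+v-(y+v')=rt+v''$. For heavy $a$ we have $1/r\le1/\rho=D_a$. Adding the two estimates, we get
\begin{equation}\label{eq:second}
F(s+v)-F(s)\le\langle t,v\rangle+\frac1{2(1-\zeta_n)^2}\sum_aD_av_a^2 .
\end{equation}

Now take $v=-2x_iA_i$, which is allowed by \eqref{eq:good}. Since $\sum_aD_a\le\theta_n$ by \eqref{eq:trace},
\[
\Delta_i(x)\le-2x_ih_i+\frac{2}{(1-\zeta_n)^2}\big(\theta_n+(B^\top D)_i\big).
\]
Furthermore $\|D\|^2\le\|D\|_\infty\|D\|_1\le\theta_n/\rho$. Thus the number of $i$ with $(B^\top D)_i>1/\log n$ is at most
\[
\|B\|^2\|D\|^2\log^2n\le\theta_n\,n^{3/4}\log^4n=o(n).
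\]
These bounds do not depend on $x$, which proves (a).

\emph{Part (b).} By \eqref{eq:stat}, $\langle t,s\rangle=r+\langle t,y\rangle$. For the SBP, $y_a\psi'(y_a)\ge0$ for every $a$, so $\langle t,s\rangle\ge0$. For the ABP, $t_a=-1/(\mu(y_a-K))<0$, so $t_ay_a=-1/\mu+Kt_a$. Therefore
\[
\langle t,s\rangle\ge-\frac m\mu-K\sqrt m\ge-(\sqrt2+\kappa+n^{-1/4})\sqrt\alpha\,n .
\]

\emph{Part (c).} The inequality $-\log\cos u\le\frac12\tan^2u$ gives
\[
\sum_a\psi(y_a)\le\frac{\mu\|t\|^2}{2\omega^2}=\frac{K\sqrt m}{\pi}\le\kappa\sqrt\alpha\,n .
\]
So $F(s)\ge F_*$ implies $r\ge4m$. Keeping $y$ fixed in \eqref{eq:F} and applying \eqref{eq:norm} with $w=-2x_iA_i$, we obtain
\[
\Delta_i(x)\le-2x_ih_i+\frac{2\|A_i\|^2}{r}\le-2x_ih_i+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Put $p=\Q(\tau)$. The half-spaces $\{z:\langle z,t\rangle\ge\tau\}$ with $\|t\|=1$ all have Gaussian measure $p$. They form a class of VC dimension at most $m+1$. Apply Lemma \ref{lem:vc} to the columns in $U$, with $\eta=\sqrt p/2$. Since $m+1\ge\alpha n$ and $n/2\le|U|\le n$, the failure probability is at most
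\[
4\Big(\frac{2e}\alpha\Big)^{m+1}e^{-pn/32}\le4\exp\Big\{\Big(1-\frac{\alpha n}4\Big)\log\frac6\alpha\Big\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:obl}}

Multiplying each column by the corresponding initial sign does not change the law of $A$. We may therefore assume that the starting point is $x^0=\one$. The idea is that a coordinate that has never been proposed still has its initial sign, and the set of such coordinates is independent of $A$.

Let $p=\Q(\theta+1)$. As $\kappa\to0$, uniformly over $\alpha\le c\,\kappa^2\log(1/\kappa)$, we have $p\ge\kappa^{\pi^2c/2+o(1)}$. On the other hand, $\alpha\log(6/\alpha)$ and $\kappa\sqrt\alpha$ are at most $\kappa^{2+o(1)}$. Because $\pi^2c/2<2$, we can choose $\kappa_0$ so that
\begin{equation}\label{eq:small}
p\ge40\alpha\log(6/\alpha),\qquad 4\alpha+\kappa\sqrt\alpha<\frac p{25},\qquad2\sqrt\alpha<\frac1{110}.
\end{equation}

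Let $i_1,i_2,\dots$ be the proposals and let $x^k$ be the state after $k$ steps. Put $U_k=[n]\setminus\{i_1,\dots,i_k\}$ and $N=\lfloor n/4\rfloor$. For $k\le2N$ we have $|U_k|\ge n/2$, and $x^k_i=1$ for all $i\in U_k$.

Let $\mathcal G_k$ be the event that the conclusion of Lemma \ref{lem:tails} holds for $U_k$ with both $\tau=1$ and $\tau=\theta+1$. It is determined by $A$ and $i_1,\dots,i_k$. Since $U_k$ is independent of $A$, a union bound shows that w.h.p.\ $\mathcal G_k$ holds for all $k\le2N$.

Fix $A$ in the event of Lemma \ref{lem:flip}. Suppose that $x^k$ is a non-solution and that $\mathcal G_k$ holds. Conditionally on the past, the next step has the following properties for large $n$.
\begin{enumerate}
\item[(i)] If $F(Ax^k)\ge F_*$, it lowers $F$ by at least $1$ with probability at least $\Q(1)/4>1/26$. Indeed, by Lemma \ref{lem:flip}(c), any $i\in U_k$ with $h_i\ge1$ does so.
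\item[(ii)] In any case, it lowers $F$ by at least $1$ with probability at least $p/4-\eps_n\ge p/5$. Indeed, by Lemma \ref{lem:flip}(a), any regular $i\in U_k$ with $h_i\ge\theta+1$ does so.
\end{enumerate}

Call one of the first $N$ steps a success if it lowers $F$ by at least $1$ or if a hypothesis of (i) fails before it. Define successes among the next $N$ steps in the same way, using (ii). The two success counts stochastically dominate $\mathrm{Bin}(N,1/26)$ and $\mathrm{Bin}(N,p/5)$. Hence w.h.p.\ they are at least $n/110$ and $pn/25$, respectively.

Suppose that these counts are attained, that every $\mathcal G_k$ holds, and that no solution has been found after $2N$ steps. Along the run $F$ is nonnegative and nonincreasing. Taking $y=0$ in \eqref{eq:F} and using \eqref{eq:small} gives
\[
F(A\one)\le\|A\one\|\le2\sqrt\alpha\,n<n/110 .
\]
So the successes among the first $N$ steps cannot all be decreases, and therefore $F(Ax^N)<F_*$. The next $N$ steps then lower $F$ by at least $pn/25$, which exceeds $F_*$ by \eqref{eq:small}. This contradicts $F\ge0$. \qed

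\section{Proof of Theorem \ref{thm:all}}

\begin{lem}\label{lem:l1}
W.h.p., every unit vector $t$ satisfies
\[
\|A^\top t\|_1\ge\big(\sqrt{2/\pi}-\sqrt\alpha-o(1)\big)n .
\]
For unit vectors with nonpositive entries, $\sqrt\alpha$ can be replaced by $\sqrt{\alpha/2}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:gordon} with $X=\{-1,1\}^n$, so that $\max_{x\in X}\langle t,Ax\rangle=\|A^\top t\|_1$ and $\E\max_{x\in X}\langle z',x\rangle=n\sqrt{2/\pi}$. The width $\E\max_{t\in T}\langle z,t\rangle$ is at most $\sqrt m$ for the whole sphere. For its nonpositive part it is at most $\E\|z_-\|\le\sqrt{m/2}$, where $z_-$ is the negative part of $z$.

This proves the bounds in expectation. The map $A\mapsto\min_{t\in T}\|A^\top t\|_1$ is $\sqrt n$-Lipschitz in the Frobenius norm, so Gaussian concentration finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We work on the events of Lemmas \ref{lem:flip} and \ref{lem:l1}. Let $x$ be a non-solution and put $u_i=x_ih_i$. Then
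\[
\frac2n\sum_i\max\{u_i,0\}=\frac{\|h\|_1+\langle t,Ax\rangle}{n}.
\]
By the two lemmas, the right side minus $2\theta$ is at least
\[
\sqrt{2/\pi}-\Big(1+\frac{2\pi}\kappa\Big)\sqrt\alpha-o(1)
\]
for the SBP, and at least
\[
\sqrt{2/\pi}-\Big(\frac1{\sqrt2}+\sqrt2+\kappa+\sqrt2\Big)\sqrt\alpha-o(1)
\]
for the ABP. By hypothesis both expressions have positive limits. So there is $\eta=\eta(\alpha,\kappa)>0$ such that, for large $n$ and every non-solution,
\[
\sum_i\max\{u_i,0\}\ge(\theta+2\eta)n .
\]

Let $G=\{i:u_i\ge\theta+\eta\}$. The same sum is at most $(\theta+\eta)n+\sqrt{|G|}\,\|h\|$, and $\|h\|\le2\sqrt n$. Hence $|G|\ge\eta^2n/4$. Every regular $i\in G$ has $\Delta_i(x)\le-2\eta+\eps_n\le-\eta$. Thus $H_0$ is $(\eta^2/5,\eta)$-benign.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}

We perturb the matrix so that no solution remains near the old minimizer of the energy. The perturbation adds too little energy to pay for a steep descent from there to a solution.

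Write $\widetilde H_A(x)=\widetilde F(Ax)+R(x)$. Let $\mathcal B$ be the set of matrices for which every non-solution has a flip that lowers this energy by at least $g$. Suppose that $\mathbb P(A\in\mathcal B)\ge1/2$. Let $W$ be an independent copy of $A$, and put
\[
\sigma=8\kappa,\qquad A'=\sqrt{1-\sigma^2}\,A+\sigma W,\qquad L=\log(e/\alpha),\qquad d=\Big\lfloor\frac{\alpha n}{3L}\Big\rfloor .
\]
Then $A'$ has the same law as $A$. Let $x$ be the lexicographically first minimizer of $\widetilde H_A$.

\textbf{Step 1. No solution for $A'$ is close to $x$.} Condition on $A$. For any sign vector $x'$, the entries of $A'x'$ are independent Gaussians of variance $\sigma^2n$. So $x'$ is a solution for $A'$ with probability at most $(\kappa/\sigma)^m=8^{-m}$. The number of vectors within Hamming distance $d$ of $x$ is at most
\[
\Big(\frac{en}d\Big)^d\le\exp\Big\{\frac{\alpha n}{3L}\big(L+\log(3L)\big)\Big\}\le e^{\alpha n}.
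\]
By a union bound, w.h.p.\ none of them is a solution for $A'$.

If in addition $A'\in\mathcal B$, we can make $d$ successive flips from $x$ that each gain at least $g$. The random variable $Z=\widetilde H_{A'}(x)-\min\widetilde H_{A'}$ is nonnegative, so
\[
\E Z\ge\big(\tfrac12-o(1)\big)\,gd .
\]

\textbf{Step 2. The perturbation adds little energy.} The variables $\min\widetilde H_{A'}$ and $\min\widetilde H_A=\widetilde H_A(x)$ are integrable and have the same law. Therefore
\[
\E Z=\E\big[\widetilde F(A'x)-\widetilde F(Ax)\big]\le\E\|(A'-A)x\|\le\sigma^2\sqrt n\;\E\|A\|+\sigma\,\E\|Wx\| .
\]
We have $\E\|A\|\le2\sqrt n$. Since $x$ is independent of $W$, we also have $\E\|Wx\|\le\sqrt\alpha\,n$. Using $\kappa\le\sqrt\alpha$, we get $\E Z\le136\,\kappa\sqrt\alpha\,n$.

The two steps give $g\le(816+o(1))\,\kappa L/\sqrt\alpha$, where the error term does not depend on $\widetilde F$ or $R$. This contradicts the choice of $g$ for large $n$. \qed

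\section{Deferred Material}

\subsection{Proof of Proposition \ref{prop:time}}

A non-solution has an improving flip, so it is not a local minimum. Since $F$ is $1$-Lipschitz and $\|A(x-x')\|\le4n$ for all sign vectors $x,x'$, the range of $H_\gamma$ is at most $(4+\gamma)n$. This gives (1).

For (2), a proposal that raises the energy by $u>0$ is accepted with probability $e^{-\beta u}$, and $ue^{-\beta u}\le1/\beta$. At a non-solution, the expected change in one step is therefore at most $-\delta g+1/\beta\le-\delta g/2$. Let $T$ be the stopping time. Then $H_\gamma(x^{k\wedge T})+\frac{\delta g}2(k\wedge T)$ is a supermartingale, so $\frac{\delta g}2\,\E[k\wedge T]\le(4+\gamma)n$. Letting $k\to\infty$ proves (2). \qed

\subsection{Auxiliary lemmas}

\begin{lem}[Lata{\l}a \cite{Lat}]\label{lem:latala}
If $B$ has independent centered entries, then for a universal constant $C$,
\[
\E\|B\|\le C\Big(\max_a\Big(\sum_i\E B_{ai}^2\Big)^{1/2}+\max_i\Big(\sum_a\E B_{ai}^2\Big)^{1/2}+\Big(\sum_{a,i}\E B_{ai}^4\Big)^{1/4}\Big).
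\]
\end{lem}

\begin{lem}[Relative deviation inequality \cite{AS}, with Sauer's lemma]\label{lem:vc}
Let $\mathcal C$ be a class of half-spaces of VC dimension at most $v$. Let $P_N$ be the empirical measure of $N\ge v/2$ independent samples from $P$. For every $\eta>0$,
\[
\mathbb P\Big(\exists\,C\in\mathcal C:\ P(C)-P_N(C)>\eta\sqrt{P(C)}\Big)\le4\Big(\frac{2eN}{v}\Big)^{v}e^{-\eta^2N/4}.
\]
\end{lem}

\begin{lem}[Gordon \cite{Gor}]\label{lem:gordon}
Let $T$ be a compact subset of the unit sphere in $\R^m$, and let $X$ be a compact subset of the sphere of radius $\sqrt n$ in $\R^n$. For standard Gaussian vectors $z\in\R^m$ and $z'\in\R^n$,
\[
\E\min_{t\in T}\max_{x\in X}\langle t,Ax\rangle\ge\E\max_{x\in X}\langle z',x\rangle-\sqrt n\;\E\max_{t\in T}\langle z,t\rangle .
\]
\end{lem}

\end{document}
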